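\documentclass[journal,final]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{A Short Proof of the Distance Bound\\ for Codes on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Planarity of a Tanner graph severely limits the binary code that it defines. Srinivasan and Thangaraj showed that the minimum distance $d$ of such a code of rate $R\ge5/8$ satisfies
$$d\le \left\lceil \frac{7-8R}{2(2R-1)} \right\rceil + 3.$$
We give a short proof of this bound that uses nothing beyond Euler's formula. One counting inequality is applied twice, first to the Tanner graph and then to a subgraph. The proof also improves the bound: $d\le6$ for $R>8/13$, $d\le4$ for $R>2/3$, and $d\le2$ for $R>5/6$.
\end{abstract}

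\section{Introduction}
A Tanner graph \cite{Tanner} records which bits of a binary linear code take part in which parity checks. A graph of simple shape is attractive for decoding, but it may force codewords of low weight. Etzion, Trachtenberg and Vardy \cite{ETV} showed that this happens for graphs without cycles, and Srinivasan and Thangaraj \cite{ST,STj} showed that it happens for planar graphs at high rates.

This paper revisits the planar case. The main theorem of \cite{ST} states that
\begin{equation}
d\le \left\lceil \frac{7-8R}{2(2R-1)} \right\rceil + 3
\label{eq:ST}
\end{equation}
for every code of rate $R\ge5/8$ with a planar Tanner graph. The proof in \cite{ST} builds a triangulation on the check nodes and an auxiliary code with bit degrees at most 3. It averages over rooted subtrees of the dual of the triangulation, with corrections for short cycles and singular nodes. It then follows the average through a sequence of operations that restore the original code. We know of no later simplification.

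We prove that a planar Tanner graph with $n$ bits and $m$ checks has $n\le6m$ if $d\ge3$, has $n\le3m$ if $d\ge5$, and has $n\le13m/5$ if $d\ge7$. These three statements imply (\ref{eq:ST}) for all blocklengths and all node degrees.

The idea is as follows. Draw each degree-2 bit as an edge between two checks. By Euler's formula, a high rate then requires many degree-1 bits or many triangular faces. A degree-1 bit has a syndrome of weight one, and so do the two bits that form a triangle at a degree-3 bit. There are only $m$ such syndromes, and a repeated syndrome gives a codeword of weight at most 4.

The view of degree-2 bits as edges, the count of higher-degree bits by planarity, and the term ``occupied'' are taken from \cite{ST}. Counting distinct syndromes is the principle behind the Hamming bound \cite{Hamming}. The easy bound $n\le6m$ is a known count of distinct neighborhoods in a planar graph, used for locating-dominating sets in \cite{RS}.

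Section \ref{sec:constructions} sets up the counting inequality. Section \ref{sec:bounds} states the main result and treats $d\ge5$. Section \ref{sec:proof} treats $d\ge7$ and deduces (\ref{eq:ST}), and Section \ref{sec:conclusion} concludes.

\section{Constructions}
\label{sec:constructions}
Let $G$ be a Tanner graph with $n$ bits and $m$ checks, drawn in the plane without crossings. As in \cite{ST}, the code is binary and its rate is $R=1-m/n$. (Deleting redundant checks changes neither the code nor planarity, so $R$ can be taken to be the true rate.)

We regard a bit $b$ as the set of checks adjacent to it, so that $|b|$ is its degree. Two different bits may be equal as sets. Sets of checks are added modulo 2. A nonzero codeword is then a nonempty set of bits with sum zero, and $d$ is the least size of such a set. The number of bits of degree $i$ is denoted $n_i$.

A simple plane graph with $v$ vertices, $e$ edges and $f_3$ faces of length 3 satisfies
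\begin{equation}
e\le3v\qquad\text{and}\qquad 2e\le4v+f_3.
\label{eq:euler}
\end{equation}
These standard inequalities are trivial for $e\le1$. For $e\ge2$, each of the $f$ faces has length at least 3, so $2e\ge3f$ and $2e\ge4f-f_3$. Euler's formula \cite{BM} gives $f\ge e-v$, whether or not the graph is connected, and (\ref{eq:euler}) follows.

\subsection{Prelude}
Suppose that $k$ bits, each of degree at least $j$, are contained in a set of $u$ checks. These nodes span a bipartite plane graph, so (\ref{eq:euler}) gives $jk\le2(k+u)$. That is,
\begin{equation}
(j-2)k\le2u.
\label{eq:bip}
\end{equation}
This already settles the highest rates.

\begin{prop}
\label{prop:d3}
If $d\ge3$, then $n\le6m$.
\end{prop}
\begin{IEEEproof}
The bits are distinct nonempty sets. Hence $n_1\le m$. The degree-2 bits are the edges of a simple plane graph on the checks, so $n_2\le3m$. By (\ref{eq:bip}), at most $2m$ bits have degree 3 or more.
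\end{IEEEproof}

\subsection{Sides, surplus and cheap codewords}
The drawing places the checks of a bit $b$ in cyclic order around $b$. For $|b|\ge3$, the $|b|$ pairs of consecutive checks are the \emph{sides} of $b$. A side is \emph{occupied} if it equals some degree-2 bit. Likewise, a check $x$ is \emph{occupied} if $\{x\}$ equals some degree-1 bit. Let $s(b)$ be the number of occupied sides of $b$, and define the \emph{surplus} of $b$ as
$$\sigma(b)=2|b|-6-s(b).$$

The \emph{cost} of a bit $b$ of degree at most 3 is $4-|b|$. A nonzero codeword is \emph{cheap} if it consists of at most four bits, all of degree at most 3, whose costs add up to at most 6. The costs will matter only in Section \ref{sec:proof}.

\subsection{The counting inequality}
\begin{lem}
\label{lem:count}
If a planar Tanner graph has no cheap codeword, then $n_1\le m$ and
\begin{equation}
2n+\sum_{|b|\ge4}\sigma(b)\le5m+n_1.
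\label{eq:count}
\end{equation}
\end{lem}
\begin{IEEEproof}
A bit of degree 0, two equal bits of degree 2, or three bits $\{x,y\},\{y,z\},\{z,x\}$ would form a cheap codeword. So none of these occurs.

Erase the degree-1 bits, and replace each degree-2 bit by an edge joining its two checks. The result is a simple plane graph whose vertices are the checks and the bits of degree at least 3. It has $n_2+\sum_{|b|\ge3}|b|$ edges. No triangle consists of three checks, and no two bits are adjacent. Hence a face of length 3 fills a corner at some bit $b$, and the side of $b$ at that corner is occupied. Thus $f_3\le\sum_{|b|\ge3}s(b)$, and (\ref{eq:euler}) gives
$$2n_2+\sum_{|b|\ge3}\bigl(2|b|-4-s(b)\bigr)\le4m.$$
Each summand equals $2+\sigma(b)$, and $\sigma(b)=-s(b)$ when $|b|=3$. With $t=\sum_{|b|=3}s(b)$, we therefore have
\begin{equation}
2(n-n_1)+\sum_{|b|\ge4}\sigma(b)\le4m+t.
\label{eq:faces}
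\end{equation}

Next consider two kinds of sets of bits: a single bit of degree 1, or a bit of degree 3 together with a bit of degree 2 contained in it. There are $n_1+t$ such sets. Each has cost 3 and sums to a single check. If two of them had the same sum, their symmetric difference would be a cheap codeword. Hence $n_1+t\le m$. In particular $n_1\le m$, and putting $t\le m-n_1$ in (\ref{eq:faces}) gives (\ref{eq:count}).
\end{IEEEproof}

\section{Distance-Rate Bounds}
\label{sec:bounds}
We can now state the main result.

\begin{thm}
\label{thm:main}
Suppose that a planar Tanner graph with $n$ bits and $m$ checks defines a code of minimum distance $d$.
\begin{enumerate}
\item[(i)] If $d\ge3$, then $n\le6m$, that is, $R\le5/6$.
\item[(ii)] If $d\ge5$, then $n\le3m$, that is, $R\le2/3$.
\item[(iii)] If $d\ge7$, then $n\le13m/5$, that is, $R\le8/13$.
\end{enumerate}
\end{thm}

\begin{cor}[Srinivasan and Thangaraj \cite{ST}]
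\label{cor:ST}
The bound (\ref{eq:ST}) holds for every code of rate $R\ge5/8$ that has a planar Tanner graph.
\end{cor}

Part (i) is Proposition \ref{prop:d3}. Part (ii) takes one application of Lemma \ref{lem:count}, once we know which bits can fail to have positive surplus.

\subsection{Bits of degree at least four}
Call a bit $b$ \emph{tight} if $(|b|,s(b))$ is $(4,2)$ or $(5,4)$. Call it a \emph{wheel} if $(|b|,s(b))=(5,5)$. Tight bits have surplus $0$, and wheels have surplus $-1$.

\begin{lem}
\label{lem:surplus}
Let $d\ge5$. If a bit $b$ of degree at least 4 is neither tight nor a wheel, then $\sigma(b)\ge1$.
\end{lem}
\begin{IEEEproof}
If $|b|=4$, two opposite sides cannot both be occupied, since with $b$ they would give a codeword of weight 3. So $s(b)\le2$, and $s(b)\le1$ because $b$ is not tight. If $|b|=5$, then $s(b)\le3$ by hypothesis. If $|b|=6$, three alternate sides cannot all be occupied, since with $b$ they would give a codeword of weight 4. So $s(b)\le5$. In each of these cases $\sigma(b)\ge1$. If $|b|\ge7$, then $s(b)\le|b|$ gives $\sigma(b)\ge|b|-6\ge1$.
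\end{IEEEproof}

\subsection{The bound for $d\ge5$}
\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(ii)]
A wheel contains no occupied check $x$. Otherwise the wheel, the bit $\{x\}$, and the two disjoint sides that cover its other four checks would give a codeword of weight 4. So all wheels lie in the set of $m-n_1$ unoccupied checks, and by (\ref{eq:bip}) there are at most $m-n_1$ wheels. By Lemma \ref{lem:surplus}, the sum in (\ref{eq:count}) is at least $-(m-n_1)$. There is no cheap codeword because $d\ge5$, so Lemma \ref{lem:count} gives
$$2n\le5m+n_1+(m-n_1)=6m.$$
\end{IEEEproof}

\section{Proof of Main Result}
\label{sec:proof}
For part (iii), assume that $d\ge7$. There are now no wheels, since the five sides of a wheel sum to zero. Let $h$ be the number of bits of degree at least 4 that are not tight. Lemmas \ref{lem:count} and \ref{lem:surplus} give
\begin{equation}
2n+h\le5m+n_1.
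\label{eq:first}
\end{equation}
This is weakest when many checks are occupied. We obtain a complementary bound by deleting those checks.

\subsection{The reduced graph}
Let $b$ be a bit that has degree 2, has degree 3, or is tight. Form a subset $b^*\subseteq b$ in two steps.
\begin{enumerate}
\item If $|b|=4$, remove the two checks of one occupied side. If $|b|=5$, remove the four checks of two disjoint occupied sides. Such sides exist because the four occupied sides form a path.
\item Remove all remaining occupied checks.
\end{enumerate}
The \emph{reduced graph} $G^*$ has the unoccupied checks as its checks and the sets $b^*$ as its bits. It is a subgraph of $G$, and hence planar. It has $m-n_1$ checks and $n-n_1-h$ bits, all of degree at most 3.

\begin{lem}
\label{lem:reduced}
The graph $G^*$ has no cheap codeword.
\end{lem}
\begin{IEEEproof}
Removing an occupied side or an occupied check amounts to adding a bit of $G$ of degree less than $|b|$. For $|b|=2,3,4,5$, Step 1 adds $0,0,1,2$ bits and leaves $2,3,2,1$ checks, respectively. Step 2 adds one bit for each check that it removes. So in every case $b^*$ is a sum of at most $4-|b^*|$ bits of $G$, namely $b$ and some bits of smaller degree. Note that $4-|b^*|$ is the cost of $b^*$ in $G^*$.

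Suppose that $\{b_1^*,\dots,b_k^*\}$ is a cheap codeword of $G^*$, numbered so that $b_1$ has the largest degree in $G$. Expanding each $b_i^*$ gives a list of at most six bits of $G$ with sum zero. The bit $b_1$ occurs exactly once in this list, because all the added bits have smaller degree. Cancelling repeated bits in pairs therefore leaves a nonzero codeword of $G$ of weight at most 6. This contradicts $d\ge7$.
\end{IEEEproof}

\subsection{Final proof}
\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(iii)]
Apply Lemma \ref{lem:count} to $G^*$. The sum in (\ref{eq:count}) is empty, and the right side is at most six times the number of checks of $G^*$. Hence
\begin{equation}
n-n_1-h\le3(m-n_1).
\label{eq:second}
\end{equation}
Adding twice (\ref{eq:first}) to (\ref{eq:second}) cancels $n_1$ and gives $5n+h\le13m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:ST}]
The right side of (\ref{eq:ST}) equals
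$$B(R)=\left\lceil\frac{3}{4R-2}\right\rceil+1,$$
which is nonincreasing for $R>1/2$. Since $5/8>8/13$, Theorem \ref{thm:main} gives
\begin{align*}
d&\le6=B(2/3)\le B(R) &&\text{for } 5/8\le R\le2/3,\\
d&\le4=B(5/6)\le B(R) &&\text{for } 2/3<R\le5/6,\\
d&\le2<B(1)\le B(R) &&\text{for } 5/6<R\le1.
\end{align*}
\end{IEEEproof}

Table \ref{tab:compare} compares the two bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Conclusion & From (\ref{eq:ST}) & From Theorem \ref{thm:main}\\
\hline\hline
$d\le7$ & $R\ge5/8$ & $R>8/13$\\
$d\le6$ & $R\ge13/20$ & $R>8/13$\\
$d\le5$ & $R\ge11/16$ & $R>2/3$\\
$d\le4$ & $R\ge3/4$ & $R>2/3$\\
$d\le3$ & $R\ge7/8$ & $R>5/6$\\
$d\le2$ & none & $R>5/6$\\
\hline
\end{tabular}
\caption{Rates that guarantee each bound on the minimum distance.}
\label{tab:compare}
\end{table}

\section{Conclusion}
\label{sec:conclusion}
The distance bound of \cite{ST} follows from Euler's formula and a count of syndromes of weight one, carried out before and after the occupied checks are deleted. The same argument lowers every rate threshold. In particular, a code of rate at least $5/8$ with a planar Tanner graph has minimum distance at most 6.

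The constant 6 in Theorem \ref{thm:main}(i) is best possible. Take a simple plane triangulation on $m\ge4$ checks, with one bit for each vertex, edge and face. The Tanner graph is planar, and it has $n=6m-10$ and $d=3$. We do not know the best constants in parts (ii) and (iii). The present argument gives no bound for $R\le8/13$, where \cite{ST} has a further result for $R\ge9/16$ under an additional girth hypothesis.

\end{document}
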